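\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\parskip=\medskipamount
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\gf}{{\mathfrak g}}
\newcommand{\kf}{{\mathfrak k}}
\newcommand{\pf}{{\mathfrak p}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\ba}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\cu}{{\rm cusp}}
\newcommand{\di}{{\rm disc}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
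\newcommand{\SO}{\operatorname{SO}}

\begin{document}
\title[Selberg's secondary term in higher rank]{\Large\bf Selberg's secondary term in Weyl's law\\ for congruence subgroups of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a connected semisimple Lie group of dimension $D$, with finite center and without compact factors. Let $K$ be a maximal compact subgroup and let $\Gamma$ be a lattice in $G$. We assume that $\Gamma$ is cocompact, or that $G={\bf G}(\R)^0$ for a group ${\bf G}$ over $\Q$ and $\Gamma\subset{\bf G}(\Q)$ is arithmetic. We write $R$ for the right regular representation in $L^2(\Gamma\ba G)$ and $H^\Gamma_\cu$ for the cuspidal subspace, which is the whole space if $\Gamma$ is cocompact.

For a congruence subgroup of $\SL(2,\Z)$ with $h$ cusps, Selberg \cite{Se} showed that the number of Maass cusp forms with eigenvalue at most $T$ is
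\begin{equation}\label{1.1}
\frac{\vol(\Gamma\ba{\mathbb H})}{4\pi}\,T-\frac h\pi\,T^{1/2}\log T+O(T^{1/2}).
\end{equation}
The first term is Weyl's law. The second measures how many eigenvalues are lost because of the cusps.

The first term, conjectured in general by Sarnak \cite{Sa}, has been much studied in higher rank. For a fixed $K$-type, Labesse and M\"uller \cite{LaM} obtained a lower bound of the right order for deep enough $\Gamma$ in any simply connected almost simple group. The asymptotic formula is due to M\"uller \cite{Mu1,Mu2} for $\SL(n)$ and for quasi-split classical groups, and to Lindenstrauss and Venkatesh \cite{LV} for the spherical spectrum of split adjoint groups. Remainder estimates were given by Lapid and M\"uller \cite{LpM} and by Finis and Lapid \cite{FL2}.

None of these results reaches a term like the second one in (\ref{1.1}). H\"ormander's method saves a factor $T^{1/2}$ over the main term. Even for compact quotients of $G/K$ the known improvements, such as \cite{Be}, are logarithmic. But for $\SL(n)$ the effect of the cusps is smaller than the main term by about $T^{(n-1)/2}$.

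In this paper we prove a formula of the shape (\ref{1.1}) for $\SL(n)$, $n\ge8$. We count the cusp forms of all $K$-types together, ordered by a Laplace operator on $\Gamma\ba G$. The Killing form and the Cartan involution define an inner product on $\gf=\kf\oplus\pf$, and hence a left invariant metric on $G$. Its Laplacian is
$$\Delta=-\Omega+2\Delta_K\ge0,$$
where $\Omega$ is the Casimir operator of $G$ and $\Delta_K\ge0$ is the Laplacian of $K$. Fix a chain of closed connected subgroups
$$G=K_0\supset K=K_1\supset K_2\supset\cdots\supset K_J$$
such that for each $j\ge1$ a maximal torus of $K_j$ acts on $\kf_{j-1}/\kf_j$ with finite kernel. Let $r_j$ be the rank of $K_j$ and $\Delta_j$ its Laplacian. For $b\in(0,\infty)^J$ put
$$\Delta_b=\Delta+\sum_{j=1}^Jb_j\Delta_j,\qquad \eta=\sum_{j=1}^J\min(2,r_j/2).$$
Then $\Delta_b$ is the Laplacian of a left invariant metric on $G$, which tends to the standard one as $b\to0$. Let $\vol_b$ denote its volume, and let $(4\pi t)^{-D/2}\sum_ka_kt^k$ be the expansion of its heat kernel on the diagonal. Thus $a_0=1$, and $6a_1$ is the scalar curvature. Set
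$$W_b(T)=(4\pi)^{-D/2}\sum_{0\le k<D/2}\frac{a_k\,T^{D/2-k}}{{\bf\Gamma}(D/2-k+1)}.$$
For a closed $G$-invariant subspace $H\subset H^\Gamma_\cu$, let $N_H(T,b)$ be the number of eigenvalues $\le T$ of $\Delta_b$ in $H$, with multiplicities. For $H=H^\Gamma_\cu$ we write $N^\Gamma_\cu(T,b)$.

\begin{theo}\label{th1.1}
Let $n\ge8$ and $G=\SL(n,\R)$, with the chain $\SO(n)\supset\SO(n-1)\supset\cdots\supset\SO(2)$. For almost every $b$ and every congruence subgroup $\Gamma\subset\SL(n,\Z)$ we have
$$N^\Gamma_\cu(T,b)=\vol_b(\Gamma\ba G)\Bigl(W_b(T)-c(\Gamma,b)\,T^{n(n-1)/2}\log T\Bigr)+O\bigl(T^{n(n-1)/2}\bigr),$$
where $c(\Gamma,b)$ is the positive constant given in Theorem \ref{th6.1}.
\end{theo}

So the unsmoothed counting function exhibits about $n/2$ heat invariants, followed by the contribution of the cusps. The error is smaller than H\"ormander's by the factor $T^{(n-2)/2}$.

The part of the proof that goes beyond H\"ormander's bound works for every $G$. Combined with the simple trace formula of \cite{LaM}, it gives the following.

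\begin{theo}\label{th1.2}
Fix $G$ and a chain as above. For almost every $b$ and every $\eps>0$ we have
$$N_H(T,b)=c_H\vol_b(\Gamma\ba G)\,W_b(T)+O\bigl(T^{(D-\eta)/2+\eps}\bigr)$$
in each of the following cases.

{\rm(a)} $\Gamma$ is cocompact, $H=L^2(\Gamma\ba G)$ and $c_H=1$.

{\rm(b)} ${\bf G}$ is simply connected and absolutely almost simple, $\Gamma={\bf G}(\Q)\cap\prod_pK_p$, $S$ is a finite set of at least two primes, $H=H^{\Gamma,S}_\cu$ is the space of cusp forms which are Steinberg at $S$, and $c_H$ is the constant $c_S(\Gamma)$ of \cite{LaM}.
\end{theo}

If $\kf={\mathfrak{so}}(n)$ with $n\ge7$, the chain of orthogonal groups has $\eta=2n-8$. For example, $\eta=24$ for the split group $E_8$.

We now describe the method. To resolve the spectrum so finely one must control $\Tr e^{-z\Delta_b}$ for $z=1/T+i\theta$ with $|\theta|$ as large as a power of $T$. Such times are far too long for the trace formula. However, $e^{-i\theta\Delta_b}$ is the product of $e^{i\theta\Omega}$ and of operators supported on the compact groups $K_j$. The first factor is unitary and commutes with $G$. So we can average the remaining factors over conjugation by $G$, and then discard $e^{i\theta\Omega}$ by the Cauchy--Schwarz inequality. What is left is bounded by a product of theta sums over the weight lattices of the $K_j$ (Proposition \ref{p3.1}). For almost every $b$ this reduces both theorems to a smoothed count, which the trace formula can evaluate.

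The passage from theta sums to a remainder for almost all $b$ is the one Jarn\'\i k \cite{Ja} used for lattice points in ellipsoids. Lattice points have been used to improve Weyl's law on compact groups \cite{MT,CG} and on products of spheres \cite{IW}, where the spectrum is known explicitly. Commuting Casimir elements along a chain of subgroups are familiar from Gelfand--Tsetlin bases and from Thimm's work \cite{Th}. For compact quotients, automorphic forms have been counted by their Laplace eigenvalue on $\Gamma\ba G$ in \cite{RW}. Our treatment of Arthur's trace formula relies on the work of Finis, Lapid and M\"uller \cite{FLM1,FLM2,FLM3}.

\section{Estimates in the cusps}

Let $|x|$ be the distance from $1$ to $x\in G$ in the standard metric. Let $h_t$ be the heat kernel of $\Delta$ on $G$. We write $e_t(x)$ for a function $t^{-D/2}e^{-c|x|^2/t}$, where $c>0$ may decrease from line to line. For a left invariant differential operator $Z$ of order $k$ one has \cite{Ro}
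\begin{equation}\label{2.1}
|Zh_t(x)|\ll t^{-k/2}e_t(x),\qquad 0<t\le1.
\end{equation}

If $\Gamma$ is cocompact put $\hgt(x)=1$. Otherwise fix a $\Gamma$-stable lattice in $\gf(\Q)$, and let $\hgt(x)$ be the maximum of $|\Ad(x^{-1})X|^{-1}$ over its non zero elements $X$. Let
$$\nu_\delta(x)=\#\{\gamma\in\Gamma:\ \gamma\ne1,\ |x^{-1}\gamma x|\le\delta\}.$$

\begin{lem}\label{l2.1}
There is $\delta_0>0$ such that for $0<\delta\le\delta_0$ and $Y\ge2$
$$\vol\{\hgt>Y\}\ll Y^{-1/2},\qquad\int_{\hgt\le Y}\nu_\delta(x)\,dx\ll\delta(\log Y)^D.$$
If $\Gamma\subset\SL(n,\Z)$, $n\ge4$, and only those $\gamma$ are counted for which $\gamma-1$ has rank at least $2$, then the integral is $O(\delta^{2n-5}(\log Y)^D)$.
\end{lem}

\begin{proof}
We may assume that $\Gamma$ is arithmetic. Cover $\Gamma\ba G$ by finitely many rational translates of a Siegel set. A point of such a translate has the form $x=gay$, where $g\in{\bf G}(\Q)$ is fixed, $y$ lies in a compact set, and $a$ lies in a maximal $\Q$-split torus with $a^\alpha\gg1$ for all roots $\alpha>0$. Here $\hgt(x)\asymp\max_\alpha a^\alpha$, and the measure has density $\prod_{\alpha>0}a^{-\alpha}$, roots being repeated according to multiplicity. This gives the first bound.

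Let $|x^{-1}\gamma x|\le\delta$. The characteristic polynomial of $\Ad\gamma$ is integral and close to that of the identity. So for small $\delta_0$ the element $\gamma$ is unipotent, and $X=\log(g^{-1}\gamma g)$ lies in a fixed lattice of $\gf(\Q)$. We have $|\Ad(a^{-1})X|\ll\delta$. Hence $X$ can have a non zero component of weight $\alpha$ only if $a^{-\alpha}\ll\delta$, which forces $\alpha>0$. The number of possible $X$, multiplied by the density, is therefore
$$\ll\prod_{\alpha>0}(\delta+a^{-\alpha}).$$
Every factor is bounded, and one of them is $O(\delta)$ if $\nu_\delta(x)\ne0$. The range of $a$ has measure $O((\log Y)^D)$. This gives the second bound.

In the last case $X$ has a non zero entry outside the first row, and one outside the last column. So $a^{-\alpha}\ll\delta$ for the three roots $(1,n)$, $(2,n)$ and $(1,n-1)$. For $3\le j\le n-2$, the product of the factors belonging to $(1,j)$ and $(j,n-1)$ is then $O(\delta)$. The same holds for $(2,j)$ and $(j,n)$. Altogether we gain $\delta^{3+2(n-4)}$.
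\end{proof}

Let $\Pi$ be the orthogonal projection onto $H^\Gamma_\cu$.

\begin{lem}\label{l2.2}
{\rm(i)} $\Tr(e^{-t\Delta}\Pi)\ll t^{-D/2}$ for $0<t\le1$.

{\rm(ii)} There are $A,k>0$ such that for $Y\ge2$ and every function $F$ on $G$ for which the right hand side is finite,
$$\|R(F)\Pi\|_\HS^2\ll(\log Y)^D\,\bigl\|e^{A|\cdot|}F\bigr\|^2_{L^2(G)}+Y^{-1/2}\,\bigl\|(1+\Delta)^kR(F)\bigr\|^2.$$
\end{lem}

\begin{proof}
For large $k$, smooth cuspidal functions satisfy $\|\phi\|_\infty\ll\|(1+\Delta)^k\phi\|_2$; see \cite[I.2]{MW2}. Hence
\begin{equation}\label{2.2}
\bigl\|{\bf1}_{\hgt>Y}(1+\Delta)^{-k}\Pi\bigr\|_\HS^2\ll Y^{-1/2}.
\end{equation}
A right translate of the ball of radius $\delta_0/2$ about $1$ contains at most $1+\nu_{\delta_0}(x)$ points of $x^{-1}\Gamma y$. Since the volume of balls in $G$ grows at most exponentially, it follows for large $A$ that
\begin{equation}\label{2.3}
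\sum_{\gamma\in\Gamma}e^{-2A|x^{-1}\gamma y|}\ll1+\nu_{\delta_0}(x),\qquad x,y\in G.
\end{equation}
By the Cauchy--Schwarz inequality,
$$\int_{\Gamma\ba G}\Bigl|\sum_\gamma F(x^{-1}\gamma y)\Bigr|^2dy\ll(1+\nu_{\delta_0}(x))\,\bigl\|e^{A|\cdot|}F\bigr\|^2_{L^2(G)}.$$
Integrate this over $\hgt(x)\le Y$, and use (\ref{2.2}) on the complement. This proves (ii).

In the same way, the trace in (i) is at most
$$\int_{\hgt\le Y}\sum_\gamma h_t(x^{-1}\gamma x)\,dx+O(t^{-2k}Y^{-1/2}).$$
By (\ref{2.1}), (\ref{2.3}) and Lemma \ref{l2.1}, the terms $\gamma\ne1$ contribute $O(t^{(1-D)/2}(\log Y)^D)$. Take $Y=2t^{-4k}$.
\end{proof}

\section{The heat kernel in complex time}

Choose maximal tori $\TT_j\subset K_j$ with $\TT_{j+1}\subset\TT_j$. Let $\Lambda_j$ be the character lattice of $\TT_j$. Let $p_j$ be the number of positive roots of $K_j$, $\rho_j$ their half sum, and $d_j$ the Weyl denominator. The Killing form is rational on each $\Lambda_j$, so there is an integer $L\ge1$ with $L|\mu|^2\in\Z$ for all $\mu\in\frac12\Lambda_j$ and all $j$.

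Let $T\ge16$ and $t=1/T$. For $\alpha\in\R$ put
$$\varphi(\alpha)=\max_{q\ge1,\ a\in\Z}\bigl(q+T|q\alpha-a|\bigr)^{-1},$$
where $q$ runs over the integers. Dirichlet's theorem gives $\varphi\ge\frac12T^{-1/2}$. Put $b_1^*=b_1+2$ and $b_j^*=b_j$ for $j\ge2$, and set
$$\Theta_j(\theta)=\varphi\bigl(b_j^*\theta/2\pi L\bigr)^{r_j/2},\qquad\Theta(\theta)=\prod_{j=1}^J\Theta_j(\theta).$$
Our assumption on the chain gives $\dim\kf_{j-1}/\kf_j\ge2r_j$. Therefore $\eta\le D/4$ and $\Theta\gg T^{-D/8}$. The goal of this section is the following estimate.

\begin{prop}\label{p3.1}
Let $H\subset H^\Gamma_\cu$ be a closed invariant subspace, and let $Z(z)=\Tr(e^{-z\Delta_b}|H)$. For every $\eps>0$ we have, uniformly in $\theta\in\R$,
$$Z(t+i\theta)\ll T^{D/2+\eps}\,\Theta(\theta).$$
\end{prop}

The operators $\Omega,\Delta_1,\dots,\Delta_J$ commute. With $w_j=b_jt+ib_j^*\theta$ we thus have
\begin{equation}\label{3.1}
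e^{-(t+i\theta)\Delta_b}=e^{-w_1\Delta_1}\cdots e^{-w_J\Delta_J}\,e^{-t\Delta}\,e^{i\theta\Omega}.
\end{equation}
We begin with the classical bound for theta sums.

\begin{lem}\label{l3.2}
Uniformly for $X$ in the Lie algebra of $\TT_j$,
$$\sum_{\mu\in\Lambda_j+\rho_j}e^{-w_j|\mu|^2+i\mu(X)}\ll T^{r_j/2}\,\Theta_j(\theta).$$
\end{lem}

\begin{proof}
Write $r=r_j$ and $\alpha=b_j^*\theta/2\pi L$. Choose coprime $a,q$ with $q\le T^{1/2}$ and $|q\alpha-a|\le T^{-1/2}$. Put $w=w_j-2\pi iLa/q$. Then
$$qT|w|\asymp q+T|q\alpha-a|\ll T^{1/2}.$$
The function $e^{-2\pi iaL|\mu|^2/q}$ is periodic modulo $q\Lambda_j$. Its finite Fourier coefficients are normalized Gauss sums, of size $O(q^{-r/2})$. Poisson summation now bounds our sum by
$$(q|w|)^{-r/2}\sum_{y\in\Z^r}\exp\Bigl(-\frac{c\,|y-y_0|^2}{q^2T|w|^2}\Bigr)$$
for some $y_0\in\R^r$. The last sum is $O(1)$, because $q^2T|w|^2\ll1$.
\end{proof}

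Compact groups will carry their probability measures. Let $u_j$ be the smooth class function on $K_j$ such that
$$\Tr\tau(u_j)=\Tr\tau\bigl(e^{-w_j\Delta_j}\cdots e^{-w_J\Delta_J}\bigr)$$
for every irreducible representation $\tau$ of $K_j$. We also put $K_{J+1}=\{1\}$ and $u_{J+1}=d_{J+1}=1$.

\begin{lem}\label{l3.3}
For $1\le j\le J+1$ we have
$$\sup_{\TT_j}|d_ju_j|\ll T^{(r_j+p_j)/2+\eps}\prod_{l=j}^J\Theta_l(\theta).$$
\end{lem}

\begin{proof}
We use descending induction, the case $j=J+1$ being trivial. Index the irreducible characters $\chi_\mu=A_\mu/d_j$ of $K_j$ by the dominant regular $\mu\in\Lambda_j+\rho_j$. Fix $x\in\TT_j$ and put
$$g=\sum_\mu e^{-w_j(|\mu|^2-|\rho_j|^2)}\,\overline{A_\mu(x)}\,\chi_\mu.$$
The definition of $u_j$ and Weyl's integration formula give
\begin{equation}\label{3.2}
|d_j(x)u_j(x)|=\Bigl|\int_{K_{j+1}}g\,u_{j+1}\Bigr|\le\sup|d_{j+1}u_{j+1}|\cdot\int_{\TT_{j+1}}|g\,d_{j+1}|.
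\end{equation}
Up to a bounded factor, $d_jg$ is an alternating sum, over the Weyl group, of sums as in Lemma \ref{l3.2}. Hence $d_jg\ll T^{r_j/2}\Theta_j$ on $\TT_j$.

Put $Q=T^{1/2+\eps}$. The terms of $g$ with $|\mu|>Q$ are smaller than any power of $t$, and we omit them. Suppose that a trigonometric polynomial with frequencies $O(Q)$ is divisible by $1-e^\alpha$. It then vanishes on the kernel of $e^\alpha$, so by Bernstein's inequality the division increases its supremum by a factor $O(Q)$ at most. Given $y\in\TT_j$, apply this successively to $d_jg$ and the roots $\alpha>0$ with $|1-e^\alpha(y)|\le1/Q$. We obtain
$$|g(y)|\ll T^{r_j/2}\,\Theta_j\prod_{\alpha>0}\min\bigl(Q,|1-e^\alpha(y)|^{-1}\bigr).$$

Now restrict the $p_j$ roots to $\TT_{j+1}$. Up to sign, $p_{j+1}$ of them are the positive roots of $K_{j+1}$, and their factors are cancelled by $d_{j+1}$. The others include, up to sign, the non zero weights on $\kf_j/\kf_{j+1}$. So $r_{j+1}$ of them are linearly independent, and the product of their factors has integral $O((\log Q)^{r_{j+1}})$. We bound each remaining factor by $Q$. The last integral in (\ref{3.2}) is therefore
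$$\ll T^{r_j/2}\,\Theta_j\,Q^{p_j-p_{j+1}-r_{j+1}}(\log Q)^{r_{j+1}},$$
which completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3.1}]
Write $u=u_1$, $r=r_1$ and $d=\dim\pf$, so that $D=d+r+2p_1$. The last two factors in (\ref{3.1}) commute with $K$. Averaging over conjugation by $K$, we get
$$Z(t+i\theta)=\Tr\bigl(R(u)e^{-t\Delta}e^{i\theta\Omega}|H\bigr).$$
The unitary operator $e^{i\theta\Omega}$ commutes with $G$. So we may replace $R(u)e^{-t\Delta}$ by the average $B$ of its conjugates under $g=\exp X$, where $X$ runs over the unit ball of $\pf$. Define $F$ by $R(F)=B(1+t\Delta)^D$. Lemma \ref{l2.2}(i) yields
$$|Z(t+i\theta)|\le\|R(F)\Pi\|_\HS\,\|(1+t\Delta)^{-D}\Pi\|_\HS\ll T^{D/4}\,\|R(F)\Pi\|_\HS.$$
The operator $R(u)$ is a contraction commuting with $\Delta$, and so $\|(1+\Delta)^kR(F)\|\ll T^k$. We apply Lemma \ref{l2.2}(ii) with $Y=T^{4k}$. It remains to show that
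\begin{equation}\label{3.3}
\bigl\|e^{A|\cdot|}F\bigr\|^2_{L^2(G)}\ll T^{D/2+\eps}\,\Theta(\theta)^2.
\end{equation}

Conjugation by $g$ changes $|x|$ by a bounded factor. It takes $(1+t\Delta)^D$ to a polynomial with bounded coefficients in the operators $t^{1/2}X_i$, where $(X_i)$ is a basis of $\gf$. Hence (\ref{2.1}) gives
$$e^{A|x|}|F(x)|\ll\int\!\!\int_K|u(k)|\,e_t(gk^{-1}g^{-1}x)\,dk\,dX.$$
Square this and integrate over $x$. Since $e_t*e_t\ll e_t$, the left hand side of (\ref{3.3}) is
$$\ll\iiiint|u(k)u(k')|\,e_t\bigl(gk^{-1}g^{-1}g'k'g'^{-1}\bigr)\,dk\,dk'\,dX\,dX'.$$
By symmetry we may replace $|u(k)u(k')|$ by $|u(k)|^2$.

Let $o$ be the base point of $G/K$. For $y\in G$ we have
$$\int_Ke_t(yk')\,dk'\ll t^{-d/2}\exp\bigl(-c\operatorname{dist}(yo,o)^2/t\bigr).$$
Indeed, $|yk'|$ is at least $\operatorname{dist}(yo,o)$. It is also at least half the distance from $k'$ to a point of $K$ nearest to $y^{-1}$. We apply this to $y=g'^{-1}gk^{-1}g^{-1}g'$, for which $\operatorname{dist}(yo,o)=\operatorname{dist}(kp,p)$ with $p=g^{-1}g'o$. Write $p=\exp(V)o$ with $V\in\pf$. Then $|V|\le2$, and the change of variable from $X'$ to $V$ has bounded Jacobian. As $G/K$ has non positive curvature, $\operatorname{dist}(kp,p)\ge|\Ad(k)V-V|$. Thus the left hand side of (\ref{3.3}) is
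$$\ll T^{d/2}\int_K|u(k)|^2\omega(k)\,dk,\qquad\omega(k)=\int_{|V|\le2}e^{-cT|\Ad(k)V-V|^2}dV.$$

Choose linearly independent weights $\beta_1,\dots,\beta_r$ of $\TT_1$ on $\pf$. They belong to $r$ mutually orthogonal real planes. Hence
$$\omega(k)\ll\prod_{l=1}^r\bigl(1+T|1-e^{\beta_l}(k)|^2\bigr)^{-1},\qquad k\in\TT_1,$$
and so $\int_{\TT_1}\omega\ll T^{-r/2}$. Since $\omega$ is a class function, Weyl's integration formula bounds the left hand side of (\ref{3.3}) by $T^{(d-r)/2}\sup|d_1u|^2$. Now (\ref{3.3}) follows from Lemma \ref{l3.3}.
\end{proof}

\section{Reduction to the trace formula}

Fix an even real Schwartz function $\chi$ whose Fourier transform equals $1$ near $0$ and is supported in a small interval $[-\delta_1,\delta_1]$. Then $\int\chi=1$, and all higher moments of $\chi$ vanish. For $s\ge4$ let
$$\psi_s={\bf1}_{[-s,s]}*\chi.$$

\begin{prop}\label{p4.1}
For almost every $b$ the following holds. For every $\Gamma$, every closed invariant subspace $H\subset H^\Gamma_\cu$, every $\chi$ and every $\eps>0$,
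$$N_H(s^2,b)=\Tr\bigl(\psi_s(\sqrt{\Delta_b})|H\bigr)+O(s^{D-\eta+\eps}).$$
\end{prop}

\begin{proof}
We first estimate the mean value of $\Theta$. Let $|\theta|\ge T^{-1/2}$, and let $b_j$ run over a compact interval in $(0,\infty)$. Then $\alpha=b_j^*\theta/2\pi L$ runs over an interval of length $\asymp|\theta|$, on which $|\alpha|\asymp|\theta|$. The pair $(q,a)$ that attains $\varphi(\alpha)$ satisfies $q+T|q\alpha-a|\le2T^{1/2}$. If $a=0$, then $\varphi(\alpha)\ll T^{-1/2}$. For each $q$ there are $O(q|\theta|)$ possible values $a\ne0$. So the mean of $\Theta_j$ over $b_j$ is
$$\ll T^{-r_j/4}+\frac1T\sum_{q\le2\sqrt T}\int_0^{2\sqrt T}(q+y)^{-r_j/2}dy\ll T^{-\min(1,r_j/4)}\log T.$$
The $b_j$ vary independently, so the mean of $\Theta(\theta)$ is $O(T^{-\eta/2+\eps})$. By the Borel--Cantelli lemma, almost every $b$ satisfies
\begin{equation}\label{4.1}
\int_{T^{-1/2}\le|\theta|\le T^{2D}}\Theta(\theta)\,\frac{d\theta}{|\theta|}\ll T^{-\eta/2+\eps}
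\end{equation}
for all $\eps>0$, as $T$ runs through the powers of $2$. Fix such a $b$, and write $N(x)=N_H(x,b)$.

Choose $T$ with $T\le s^2<2T$. Put $\delta=T^{-D}$ and $z=t+i\theta$. Laplace inversion gives
$$\frac1\delta\int_x^{x+\delta}N(y)\,dy=\frac1{2\pi}\int_\R Z(z)\,e^{zx}\,\frac{e^{\delta z}-1}{\delta z^2}\,d\theta.$$
Let $0\le x\le5T$, and let $M(x)$ be the part of the right hand side with $|\theta|\le T^{-1/2}$. The part with $|\theta|\ge T^{2D}$ is $O(1)$. By Proposition \ref{p3.1} and (\ref{4.1}), the remaining part is $O(T^{(D-\eta)/2+\eps})$.

For $|\alpha|\ll T^{-1/2}$ we have $\varphi(\alpha)\ll(1+T|\alpha|)^{-1}$. Hence $\Theta(\theta)\ll(T|z|)^{-\eta}$ in the integral defining $M$. Differentiating under the integral sign, we find
$$M^{(l)}(x)\ll T^{D/2+\eps}\bigl(T^{-l}+T^{-(l+\eta)/2}\bigr),\qquad l\ge0.$$
In particular $M$ varies by $O(1)$ over an interval of length $\delta$. As $N$ is monotone, we conclude that
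$$N(x)=M(x)+O\bigl(T^{(D-\eta)/2+\eps}\bigr),\qquad T/4\le x\le4T.$$

Fix an integer $l\ge\eta$. For $|y|\le\frac12T^{1/2}$, the $l$-th derivative of $y\mapsto M((s-y)^2)$ is $O(s^{D-\eta+\eps})$. So in this range $N((s-y)^2)$ differs by $O(s^{D-\eta+\eps}(1+|y|)^l)$ from a polynomial in $y$ with constant term $N(s^2)$. Integrate against $\chi(y)$. The range $|y|>\frac12T^{1/2}$ is negligible, because $\chi$ decays rapidly. This gives
$$\int_{-\infty}^sN((s-y)^2)\chi(y)\,dy=N(s^2)+O(s^{D-\eta+\eps}).$$
The left hand side is $\Tr(\psi_s(\sqrt{\Delta_b})|H)+O(1)$.
\end{proof}

From now on $b$ is fixed, $G$ carries the Riemannian measure of $\Delta_b$, and $|X|_b$ denotes the corresponding norm on $\gf$. By finite propagation speed,
$$\psi_s(\sqrt{\Delta_b})=R(f_s),$$
where $f_s\in C_c^\infty(G)$ is supported within distance $\delta_1$ of $1$ in this metric. Each derivative of $f_s$ is bounded by a power of $s$. Define $\Phi$ by
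$$\Phi(|v|)=(2\pi)^{-D}\int_{|\xi|\le1}e^{i\langle v,\xi\rangle}d\xi,\qquad v\in\R^D.$$
Both $\Phi(y)$ and $\Phi'(y)$ are $O((1+y)^{-(D+1)/2})$.

\begin{lem}\label{l4.2}
For small $\delta_1$ we have $f_s(1)=W_b(s^2)+O(1)$ and
\begin{equation}\label{4.2}
f_s(x)\ll s^D(1+s|x|)^{-(D+1)/2}.
\end{equation}
For $X$ in a fixed neighbourhood of $0$ in $\gf$,
\begin{equation}\label{4.3}
f_s(\exp X)=s^D\Phi(s|X|_b)+O\bigl(s^{D-1}(1+s|X|)^{-(D-3)/2}\bigr).
\end{equation}
\end{lem}

\begin{proof}
We use the Hadamard parametrix \cite[\S\S17.4--17.5]{Ho}. Up to $O(1)$, it expresses $f_s(x)$ as a finite sum $\sum_kv_k(x)F_k(y)$. Here $y$ is the distance from $1$ to $x$ in the metric of $\Delta_b$, the $v_k$ are smooth, $v_k(1)=a_k$, and $F_k$ is the inverse Fourier transform on $\R^D$ of the radial function $(-\partial/\partial|\xi|^2)^k\psi_s(|\xi|)$. At $x=1$ this gives the first assertion, since the higher moments of $\chi$ vanish.

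Both $\psi_s-{\bf1}_{[-s,s]}$ and the derivatives with $k\ge1$ decay rapidly in $|\xi|-s$, uniformly in $s$. By the decay of the Fourier transform of a sphere,
$$f_s(x)=v_0(x)\,s^D\Phi(sy)+O\bigl(s^{D-1}(1+sy)^{-(D-1)/2}\bigr).$$
This implies (\ref{4.2}). For $x=\exp X$ we have $v_0(x)=1+O(|X|)$ and $y=|X|_b+O(|X|^2)$, and (\ref{4.3}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.2}]
By Proposition \ref{p4.1} and Lemma \ref{l4.2}, it suffices to show for small $\delta_1$ that
$$\Tr(R(f_s)|H)=c_H\vol_b(\Gamma\ba G)f_s(1)+O(1).$$
In case (a) this is clear, because no conjugate of an element $\gamma\ne1$ of $\Gamma$ lies in the support of $f_s$.

In case (b) we use \cite[Corollary 2.3]{LaM}. For $f$ supported in a fixed compact set, it expresses $\Tr(R(f)|H)$ as a fixed finite linear combination of $\int_Gf$ and of semisimple orbital integrals of $f$. The coefficient of $f(1)$ is $c_S(\Gamma)\vol_b(\Gamma\ba G)$. Both sides are continuous in $f$, so $f$ need not be $K$-finite. Semisimple conjugacy classes are closed, so for small $\delta_1$ only the identity class meets the support of $f_s$. Finally $\int_Gf_s=\psi_s(0)=O(1)$.
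\end{proof}

\section{The trace formula for $\SL(n)$}

Let $G=\SL(n,\R)$ with $n\ge8$. Let $\Gamma\subset\SL(n,\Z)$ be a congruence subgroup and $K_f$ its closure in $\SL(n,\widehat\Z)$. Put
$$D'=D-(n-1)=n(n-1).$$
We apply Arthur's trace formula to the product $f$ of $f_s$ with the normalized characteristic function of $K_f$. Let $\varpi_1,\dots,\varpi_{n-1}$ be the fundamental weights. We choose the truncation parameter $U$ with
$$\varpi_k(U)=k(n-k)u,\qquad u=B\log s,$$
where $B$ is a sufficiently large constant. We write
$$\ell=\varpi_1(U)+\varpi_{n-1}(U)=2(n-1)u.$$
Let ${\mathcal J}^U(f)$ be the common value of the two sides of the truncated trace formula. We evaluate it in two ways.

Let $E_{1n}$ be the elementary matrix. For $m\ge1$, let $\phi_m$ be the proportion of the cosets in $\Gamma\ba\SL(n,\Z)$ which are fixed by $1+mE_{1n}$. Put
$$\beta(\Gamma)=\frac1{\zeta(n-1)}\sum_{m\ge1}\frac{\phi_m}{m^{n-1}},\qquad\kappa(b)=\int_K|\Ad(k)E_{1n}|_b^{1-n}\,dk.$$
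For the principal congruence subgroup of level $q$ one has $\beta(\Gamma)=q^{1-n}$. With $\zeta^*(n)=\pi^{-n/2}{\bf\Gamma}(n/2)\zeta(n)$, define
\begin{equation}\label{5.1}
v_\Gamma=\frac{\vol_b(\Gamma\ba G)\,\beta(\Gamma)\,\kappa(b)}{\zeta^*(n)\,(4\pi)^{D'/2}\,{\bf\Gamma}(D'/2+1)}>0.
\end{equation}

\begin{prop}\label{p5.1}
For small $\delta_1$ we have
$${\mathcal J}^U(f)=\vol_b(\Gamma\ba G)f_s(1)+(\ell-\log s)\,v_\Gamma s^{D'}+O(s^{D'}).$$
\end{prop}

\begin{proof}
Characteristic polynomials are integral on $K_f$. So for small $\delta_1$ only the unipotent class contributes to the geometric side. Attach to $x\in G$ the lattice ${\mathcal L}=x^{-1}\Z^n$. Let ${\mathcal F}$ be the set of $x$ such that, for each $k$, every sublattice of ${\mathcal L}$ of rank $k$ has covolume at least $e^{-k(n-k)u}$. By \cite[Theorem 3.1]{Ar2}, ${\mathcal J}^U(f)$ differs from
\begin{equation}\label{5.2}
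\int_{\Gamma\ba{\mathcal F}}\sum_{\gamma\in\Gamma}f_s(x^{-1}\gamma x)\,dx
\end{equation}
by at most $e^{-cu}$ times a continuous seminorm of $f$. This error is $O(1)$ for large $B$.

For a unimodular lattice let $\alpha\ge1$ be the largest inverse covolume of a sublattice. We recall three facts about lattices of rank $k\ge3$ (see \cite[\S3]{EMM}). The function $\alpha$ is invariant under duality. It is square integrable on the space of lattices. A ball of radius $Y\ge1$ about $0$ contains $O(\alpha Y^k)$ lattice points.

Outside ${\mathcal F}$ we have $\alpha({\mathcal L})>e^u$. So $\gamma=1$ contributes $\vol_b(\Gamma\ba G)f_s(1)+O(1)$ to (\ref{5.2}). On ${\mathcal F}$ the height is at most a power of $s$. By Lemma \ref{l2.1} and (\ref{4.2}), the elements for which $\gamma-1$ has rank at least $2$ contribute $O(s^{D-2n+5}(\log s)^D)=O(s^{D'})$.

There remain the transvections. Each is conjugate in $\SL(n,\Z)$ to $1+mE_{1n}$ for a unique $m\ge1$. Put
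$$f^K(y)=\int_Kf_s\bigl(1+y\Ad(k)E_{1n}\bigr)\,dk.$$
Let ${\bf E}$ denote the mean over unimodular lattices. The transvections contribute
\begin{equation}\label{5.3}
\tfrac12\vol_b(\Gamma\ba G)\sum_{m\ge1}\phi_m\,{\bf E}\Bigl({\bf1}_{\mathcal F}\sum_{(v,w)}f^K(m|v||w|)\Bigr),
\end{equation}
where $v\in{\mathcal L}$ and $w\in{\mathcal L}^*$ are primitive and orthogonal to each other.

On ${\mathcal F}$ we have $|v|,|w|\ge e^{-\ell/2}$. We claim that ${\bf1}_{\mathcal F}$ can be replaced by these two conditions, with an error $O(1)$. Non zero terms have $m|v||w|\le1$, so by duality it suffices to treat those with $e^{-\ell/2}\le|v|\le1$. Let ${\mathcal L}'$ be the lattice ${\mathcal L}/\Z v$, rescaled to covolume one, and write $\alpha'=\alpha({\mathcal L}')$. A primitive sublattice of ${\mathcal L}$ not containing $v$ has covolume at least $1/\alpha'$. One of rank $k\ge2$ containing $v$ has covolume at least
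$$|v|^{(n-k)/(n-1)}/\alpha'\ge e^{-(n-k)u}/\alpha'.$$
Hence ${\mathcal L}$ belongs to ${\mathcal F}$ unless $\alpha'>e^u$. The lattice ${\mathcal L}^*\cap v^\perp$ has covolume $|v|$, so there are $O(\alpha'|v|^{-n})$ vectors $mw$ of length at most $1/|v|$. When the sum over $v$ is unfolded, $v$ is distributed according to $dv/\zeta(n)$, and ${\mathcal L}'$ according to the invariant probability measure. The error is therefore
$$\ll s^D\,{\bf E}\bigl(\alpha'{\bf1}_{\alpha'>e^u}\bigr)\int_{e^{-\ell/2}\le|v|\le1}|v|^{-n}dv\ll s^D\,\ell\,e^{-u}.$$
This proves the claim.

Let $\sigma_k$ be the area of the unit sphere in $\R^k$. By Siegel's mean value theorem in dimensions $n$ and $n-1$, the pairs $(y_1,y_2)=(|v|,|w|)$ have mean density
$$\frac{\sigma_n\sigma_{n-1}}{\zeta(n)\zeta(n-1)}\,(y_1y_2)^{n-2}\,dy_1\,dy_2.$$
For fixed $y=y_1y_2$, the admissible values of $\log y_1$ form an interval of length $\max(0,\ell+\log y)$. The range $y<e^{-\ell}$ is negligible, because $\sum_m|f^K(my)|\ll s^D/y$. Also $\sigma_n/2\zeta(n)=1/\zeta^*(n)$. So (\ref{5.3}) equals
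$$\frac{\vol_b(\Gamma\ba G)\,\beta(\Gamma)}{\zeta^*(n)}\,\sigma_{n-1}\int_0^\infty f^K(y)\,y^{n-2}\,(\ell+\log y+C_\Gamma)\,dy+O(1)$$
for a constant $C_\Gamma$.

Write $\log y=\log(sy)-\log s$. By (\ref{4.2}), the terms $\log(sy)+C_\Gamma$ contribute $O(s^{D'})$. By (\ref{4.3}),
$$\sigma_{n-1}\int_0^\infty f^K(y)\,y^{n-2}dy=\kappa(b)\,s^{D'}\int_{\R^{n-1}}\Phi(|v|)\,dv+O(s^{D'-1}).$$
By Fourier inversion, the last integral is $(2\pi)^{-D'}$ times the volume of the unit ball in $\R^{D'}$. This gives the constant (\ref{5.1}).
\end{proof}

We turn to the spectral side. Let $P=MN_P$ be a parabolic subgroup over $\Q$. Let $I(P,\lambda)$, $\lambda\in i\af_M^*$, be the representation induced from the discrete spectrum of $M(\Q)\ba M(\A)^1$, restricted to the $K_f$-fixed vectors. It is the sum of the components $I_\pi(P,\lambda)$ attached to the discrete automorphic representations $\pi$ of $M$. On $I_\pi(P,\lambda)$ the Casimir operator is a constant minus $\|\lambda\|^2$, and the action of $K$ does not depend on $\lambda$. So there is an orthonormal basis, independent of $\lambda$, whose vectors each belong to one $\pi$ and one $K$-type $\tau$, and on which $\Delta_b$ has eigenvalues
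$$E+\|\lambda\|^2,\qquad E\ge0.$$
The highest weight of $\tau$ and the infinitesimal character of $\pi$ have norm $O(1+\sqrt E)$. This holds because, in a unitary representation, an element of degree $k$ of the enveloping algebra is dominated by $(1+\Delta)^{k/2}$.

\begin{lem}\label{l5.2}
Let $X\ge1$. The number of basis vectors with $E\le X^2$ is
$$O\bigl(X^{D-\dim N_P-\dim\af_M}\bigr).$$
For non cuspidal $\pi$ the exponent can be lowered by $2$, and by $n$ if $P=G$.
\end{lem}

\begin{proof}
Since $\Delta_b\ge\Delta$ we may take $b=0$. Note that the exponent is $\dim M^1+\dim N_P$. At a fixed level, $M(\Q)\ba M(\A)^1$ is a finite union of congruence quotients of a product of groups $\SL(k,\R)$.

Suppose that in a given part of the discrete spectrum of $M$ the Laplacian has $O(X^a)$ eigenvalues $\le X^2$. We claim that the induced space then has $O(X^{a+\dim N_P})$. A $K$-type $\tau$ with $E\le X^2$ is induced from $(K\cap M)$-types $\sigma$ on which the Laplacian of $M$ is $O(X^2)$. For each $\sigma$ we have, uniformly in $\sigma$,
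$$\sum_{\tau(\Delta_K)\le X^2}\dim\tau\cdot[\tau:\sigma]\ll\dim\sigma\cdot X^{\dim N_P}.$$
Indeed $\Delta_K$ dominates the connection Laplacian of the bundle defined by $\sigma$ on $K/K\cap M$. By Kato's inequality, the heat trace of that operator is at most $\dim\sigma$ times the scalar one. This proves the claim.

For the cuspidal spectrum of $M$ we can take $a=\dim M^1$, by Lemma \ref{l2.2}(i). By \cite{MW1}, the residual representations of $\GL(k)$ occur with multiplicity one. Each is the unique irreducible quotient of a representation induced from a cuspidal representation of a proper Levi subgroup, at a real parameter depending only on that subgroup. This parameter changes the Casimir eigenvalue by a constant and does not affect the $K$-types. So the argument just given bounds the residual spectrum of a congruence quotient of $\SL(k,\R)$ by $O(X^{(k^2-1)-k})$. Apply this to the factors of $M$, and use the claim once more.
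\end{proof}

Let $P_1=M_1N_1$ be the standard parabolic subgroup of type $(1,n-1)$, so that $M_1\cong\GL(n-1)$. Put
$$V(s)=\frac1{2\pi}\int_\R\Tr I(P_1,iy\varpi_1,f)\,dy.$$

\begin{prop}\label{p5.3}
For small $\delta_1$ we have
$${\mathcal J}^U(f)=\Tr\bigl(R(f_s)|H^\Gamma_\cu\bigr)+\bigl(\ell+(n-1)\log s\bigr)V(s)+O(s^{D'}).$$
\end{prop}

\begin{proof}
We first state the results that we need. By \cite[\S2]{Ar1}, ${\mathcal J}^U(f)$ is a linear combination, with coefficients polynomial in $U$, of the trace formulas of the Levi subgroups applied to the constant terms of $f$. Apply the spectral expansion \cite[Corollary 1]{FLM1} to each of them and induce to $G$. One finds that ${\mathcal J}^U(f)$ is the trace of $f$ on the discrete spectrum plus a finite linear combination, with coefficients polynomial in $U$, of absolutely convergent integrals
\begin{equation}\label{5.4}
\int_{i\af_{M'}^*}\Tr\bigl({\mathcal D}(\lambda)M(P,w)I(P,\lambda,f)\bigr)\,d\lambda.
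\end{equation}
Here $P=MN_P$ is proper, $M'\supset M$ is a Levi subgroup, and $M(P,w)$ is a unitary intertwining operator. The operator ${\mathcal D}(\lambda)$ is a product of unitary intertwining operators and of first derivatives of rank one intertwining operators. The derivatives are evaluated at linearly independent coordinates $\lambda(\alpha^\vee)$ on $i\af_{M'}^*$.

Since $n\ge3$, the group $M_1$ is its own normalizer. The terms in which $M$ is conjugate to $M_1$ add up to the Maass--Selberg expression
\begin{equation}\label{5.5}
\frac1{2\pi}\int_\R\Tr\Bigl(\bigl(\ell-{\mathcal M}(iy)^{-1}{\mathcal M}'(iy)\bigr)I(P_1,iy\varpi_1,f)\Bigr)dy,
\end{equation}
where ${\mathcal M}(z)$ is the intertwining operator from $P_1$ to the opposite subgroup at $z\varpi_1$.

On the $\pi$-component, a rank one intertwining operator is a product ${\bf n}(\pi,z){\mathcal R}(\pi,z)$ of a scalar normalizing factor and a normalized operator. Both are unitary for $z\in i\R$. Let $X\ge2$, and let $(\pi,\tau)$ belong to a basis vector with $E\le X^2$. On the $K_f$-fixed vectors of type $\tau$ we have
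\begin{equation}\label{5.6}
\int_{-X}^X|{\bf n}'(\pi,iy)|\,dy\ll X\log X,\qquad\int_{-X}^X\|{\mathcal R}'(\pi,iy)\|\,dy\ll X.
\end{equation}
The first bound is property (TWN+) for $\SL(n)$; see \cite[Proposition 5.5]{FLM3} and \cite{FL1}. For the second, consider the local factors of ${\mathcal R}$. At the real place, the matrix coefficients are rational functions of $z$ of degree $O(1+\|\tau\|)$ \cite[Appendix]{MS}. At a prime $p$ dividing the level, they are rational functions of $p^{-z}$ of bounded degree \cite{FLM2}. At the other primes they are constant. The Bernstein inequality for rational functions \cite{BE} now gives the bound, as in \cite[\S5]{FLM3}.

On a basis vector, $I(P,\lambda,f)$ is the scalar $\psi_s(\sqrt{E+\|\lambda\|^2})$. We have $\psi_s(x)\ll_A(1+x/s)^{-A}$ for every $A$. So in each of the estimates below we may split into the ranges $E+\|\lambda\|^2\le X^2$ with $X=s,2s,4s,\dots$, and the first range dominates. By Lemma \ref{l5.2} and (\ref{5.6}), the integral (\ref{5.4}) is $O(s^{D-\dim N_P}(\log s)^n)$. If $M$ is not conjugate to $M_1$, then $\dim N_P\ge2n-4\ge n$. These terms therefore contribute $O(s^{D'})$. By Lemma \ref{l5.2}, so does the residual spectrum of $G$.

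It remains to evaluate (\ref{5.5}). For $P_1$ there are $O(X^{D'-1})$ basis vectors with $E\le X^2$. By (\ref{5.6}), the term ${\mathcal R}^{-1}{\mathcal R}'$ contributes $O(s^{D'})$. The non cuspidal $\pi$ contribute $O(s^{D'-2}\log s)$, both to (\ref{5.5}) and to $V(s)\log s$.

Let $\pi$ be cuspidal, and let $\Lambda=L_\infty L$ be the standard $L$-function of its contragredient on $\GL(n-1)$. The functional equation gives ${\bf n}(\pi,z)=\overline{\Lambda(1-\bar z)}/\Lambda(1+z)$, and hence
$$-\frac{{\bf n}'}{\bf n}(\pi,iy)=2\operatorname{Re}\frac{L_\infty'}{L_\infty}(1+iy)+2\operatorname{Re}\frac{L'}{L}(1+iy).$$
The real function $g_\pi(y)=\Tr I_\pi(P_1,iy\varpi_1,f)$ is the Fourier transform of a smooth function. For small $\delta_1$ the latter is supported in $(-\log2,\log2)$. By \cite{JS1,JS2}, $L$ has neither zeros nor poles in $\operatorname{Re}z\ge1$, and its Euler product converges absolutely for $\operatorname{Re}z>1$. Moving the line of integration to the right and integrating the Dirichlet series termwise, we get
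$$\int_\R g_\pi(y)\,\frac{L'}{L}(1+iy)\,dy=0.$$

Write $L_\infty(z)=\prod_{j=1}^{n-1}{\bf\Gamma}_\R(z+\mu_j)$. Then $\operatorname{Re}\mu_j>-\frac12$ by \cite{JS2}, and $\mu_j\ll1+\sqrt E$. Stirling's formula gives
$$2\operatorname{Re}\frac{L_\infty'}{L_\infty}(1+iy)=(n-1)\log s+\sum_{j=1}^{n-1}\log\frac{|1+iy+\mu_j|}{s}+O(1).$$
For $X\ge s$ and $E\le X^2$, the absolute value of each summand has integral $O(X\log(2X/s))$ over $|y|\le X$. So everything except the first term contributes $O(s^{D'})$ to (\ref{5.5}). The first term contributes $(n-1)V(s)\log s+O(s^{D'})$.
\end{proof}

\section{The main result}

Comparing the two evaluations of ${\mathcal J}^U(f)$ gives Theorem \ref{th1.1}, with the following value of the constant.

\begin{theo}\label{th6.1}
Let $n\ge8$ and $e=n(n-1)/2$. Let $\Delta_b$ be defined by the chain $\SO(n)\supset\cdots\supset\SO(2)$ in $G=\SL(n,\R)$. For almost every $b\in(0,\infty)^{n-1}$ and every congruence subgroup $\Gamma\subset\SL(n,\Z)$,
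$$N^\Gamma_\cu(T,b)=\vol_b(\Gamma\ba G)\bigl(W_b(T)-c(\Gamma,b)\,T^e\log T\bigr)+O(T^e),$$
where
$$c(\Gamma,b)=\frac{n\,\beta(\Gamma)\,\kappa(b)}{2\,\zeta^*(n)\,(4\pi)^e\,e!}.$$
\end{theo}

\begin{proof}
By Propositions \ref{p5.1} and \ref{p5.3},
\begin{equation}\label{6.1}
\begin{split}
\Tr\bigl(R(f_s)|H^\Gamma_\cu\bigr)={}&\vol_b(\Gamma\ba G)f_s(1)+(\ell-\log s)\,v_\Gamma s^{D'}\\
&-\bigl(\ell+(n-1)\log s\bigr)V(s)+O(s^{D'}).
\end{split}
\end{equation}
This holds with $\ell=2(n-1)B\log s$ for every sufficiently large constant $B$. Subtracting the identities for $B$ and $2B$, we obtain
$$\bigl(V(s)-v_\Gamma s^{D'}\bigr)\log s=O(s^{D'}).$$
Insert this in (\ref{6.1}) and use Lemma \ref{l4.2}. The result is
$$\Tr\bigl(R(f_s)|H^\Gamma_\cu\bigr)=\vol_b(\Gamma\ba G)\,W_b(s^2)-n\,v_\Gamma s^{D'}\log s+O(s^{D'}).$$
For our chain,
$$\eta=\sum_{k=2}^n\min\bigl(2,\tfrac12\lfloor k/2\rfloor\bigr)=2n-8>n-1.$$
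So Proposition \ref{p4.1} shows that, for almost every $b$, the left hand side is $N^\Gamma_\cu(s^2,b)+O(s^{D'})$. Put $T=s^2$ and use (\ref{5.1}).
\end{proof}

{\bf Remarks.} 1) The factor $n$ in $c(\Gamma,b)$ is $1+(n-1)$. The transvections contribute $1$, and the scattering operator contributes $n-1$, the degree of its $L$-function. For $n=2$ the two contributions are equal, as they are in Selberg's proof of (\ref{1.1}).

2) By Lemma \ref{l5.2} the residual spectrum has counting function $O(T^{e-1/2})$. Hence Theorem \ref{th6.1} also holds for the whole discrete spectrum.

3) The only condition on $b$ is (\ref{4.1}), which does not involve $\Gamma$. We have not verified it for an explicit $b$, and the theorems make no claim about the standard metric $b=0$. The sum over $K$-types is essential to the argument, which gives no new remainder estimate for a fixed $K$-type. For $3\le n\le7$ the chain has $\eta\le n-1$, and the secondary term stays out of reach.

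\end{document}
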